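# Caloric curves of the general relativistic classical gas: an infinite cascade of topological transitions

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine analytically the topology of the series of equilibria of a classical self-gravitating gas in a box in general relativity. Numerical studies have described a double spiral that shrinks as the compactness $\nu=GNm/Rc^2$ increases and disappears through three transitions. We prove that there are infinitely many transitions. They accumulate from both sides at a new critical value $\nu_\infty<\nu_{\max}$, the largest compactness of the singular solution, with ratio $-e^{-3\pi/\sqrt{47}}$. Below $\nu_\infty$ the series of equilibria contains exactly one double spiral, with infinitely many turns at each end. Above $\nu_\infty$ it contains only closed, self-intersecting loops. There is no loop at small $\nu$, while the number of loops diverges as $(\sqrt{47}/6\pi)\ln(1/|\nu-\nu_\infty|)$ when $\nu\to\nu_\infty$.

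## I. Introduction

Antonov [1] and Lynden-Bell and Wood [2] founded the thermodynamics of a Newtonian isothermal gas in a spherical box. Katz [3] drew its caloric curve and found a spiral. The spiral reflects the damped oscillations of the regular solutions of the Emden equation around the singular isothermal sphere [4].

In general relativity, Misner and Zapolsky [5] identified the corresponding singular solution for a linear equation of state, and Collins [6] described the phase portrait around it. Sorkin, Wald and Zhang [7] and Chavanis [8] studied radiation in a cavity, whose caloric curve is another spiral. Makino [9] and Heinzle, Röhr and Uggla [10] proved that the mass-radius diagram of relativistic stars ends in a spiral when the equation of state becomes linear at high density.

Roupas [11] and Alberti and Chavanis [12] computed the caloric curves of the relativistic classical gas, in which a cold spiral and a hot spiral coexist. According to [12], the spirals touch and become truncated at $\nu_S'=0.128$, give way to a loop at $\nu_S=0.1415$, and vanish at $\nu_{\max}=0.1764$. Chavanis [13] derived the two limit curves for $\nu\to0$. Asami and Yoo [14] found double spirals in anti-de Sitter space. To our knowledge, the description at finite $\nu$ has remained numerical, and no other transition has been reported.

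Here we prove the existence of the double spiral and show that it breaks up through an infinite cascade. The passage near the singular solution, and its exponent, are classical [6,9,10]. A similar formation of closed curves from merging spirals is known in bifurcation theory [15]. What is new is the global analysis at fixed particle number.

Section II gives the equations and the main theorem. Section III treats the two limits of the gas, and Sec. IV the singular solution. Section V proves the theorem. Two lemmas are established in the Appendices.

## II. Basic equations and main result

### A. Equilibrium states

We set $G=c=m=k_B=1$ and let $b(r)=1/T(r)$. The pressure is proportional to $p(b)=K_2(b)/b^2$, with a constant factor fixed by the chemical potential [12]. The number density is $bP$ and the energy density is $(w-1)P$, where

$$w(b)=-\frac{d\ln p}{d\ln b}=4+\frac{bK_1(b)}{K_2(b)}.$$

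Define

$$x=\frac{M(r)}r,\quad y=4\pi r^2P,\quad \mathcal N=\frac{N(r)}r,\quad \beta=\frac b{\sqrt{1-2x}},\quad h=\beta y,\quad g=\frac{x+y}{1-2x}.$$

A prime denotes $d/ds$, with $s=\ln r$. The Tolman–Oppenheimer–Volkoff equations and the definition of $N$ give

$$x'=(w-1)y-x,\qquad y'=y(2-wg),\qquad b'=bg,\qquad \mathcal N'=h-\mathcal N.\tag1$$

At the wall, $\beta$ is the inverse Tolman temperature and $\mathcal N=\nu$. The normalized energy and inverse temperature of [12] are

$$\Lambda=\frac{\nu-x}{\nu^2},\qquad \eta=\nu\beta.\tag2$$

System (1) is autonomous. Up to a rescaling of lengths, a regular equilibrium is therefore fixed by $b_0=b(0)$ and $b(R)$. We put $\tau=\ln b_0$ and $t=\ln b(R)$. Section III shows that the equilibria fill the half-plane $\Sigma=\{\tau<t\}$.

The wall values of the variables above are analytic functions on $\Sigma$. The *series of equilibria* is the level set $\mathcal C_\nu=\{\mathcal N(\tau,t)=\nu\}$. The *caloric curve* is its image under (2). A *loop* is a closed component of $\mathcal C_\nu$.

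### B. Main result

Let

$$\gamma=\frac{3+i\sqrt{47}}2,\qquad q=e^{-3\pi/\sqrt{47}}=0.2529\ldots$$

**Theorem.** There exist constants $0<\nu_0<\nu_\infty<\nu_{\max}<\infty$ with the following properties.

**(a)** Equilibria exist if and only if $0<\nu\le\nu_{\max}$. A Tolman temperature that occurs at one compactness occurs at every smaller compactness.

**(b)** The critical values of $\mathcal N$ consist of a finite set and a sequence

$$\nu_j=\nu_\infty+(-1)^{j+1}Aq^j+O(q^{2j}),\qquad j\ge j_0,\quad A>0.\tag3$$

We call $\nu$ *generic* if it is neither a critical value nor $\nu_\infty$.

**(c)** For generic $\nu<\nu_\infty$, $\mathcal C_\nu$ consists of exactly one open curve and finitely many loops. At both ends of the open curve $b_0\to0$, and

$$(\Lambda,\eta)=(\Lambda_\pm,\eta_\pm)+\mathrm{Re}\,(\mathbf c_\pm b_0^{\gamma})+O(b_0^3).\tag4$$

The two limit points are distinct, and the real and imaginary parts of $\mathbf c_\pm\in\mathbb C^2$ are linearly independent. Each end winds clockwise infinitely often. Every $\nu<\nu_0$ is generic and has no loop.

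**(d)** For generic $\nu\in(\nu_\infty,\nu_{\max})$, $\mathcal C_\nu$ consists of finitely many loops. At any generic $\nu$, the caloric curve of a loop has zero algebraic area and intersects itself.

**(e)** Let $\nu$ increase through $\nu_j$, with $j$ large. If $j$ is even, a loop detaches from the open curve. If $j$ is odd, a loop shrinks to a point and disappears. As generic $\nu$ tends to $\nu_\infty$ from either side, the number of loops is

$$\frac{\sqrt{47}}{6\pi}\,\ln\frac1{|\nu-\nu_\infty|}+O(1).\tag5$$

### C. A consequence of scale invariance

Let $\alpha=\ln(y/p(b))$, so that $h=\beta e^\alpha p(\beta\sqrt{1-2x})$. Regarding $h$ as a function of $(x,\beta,\alpha)$, we can write (1) as

$$x'=-h_\beta-x,\qquad \beta'=h_x=\frac{wh}{1-2x},\qquad \alpha'=2.$$

Since $h_\alpha=h$, it follows that $h'=2h-x\beta'$. We claim that, on $\Sigma$,

$$2\,d\mathcal N+\mathcal N\,d\alpha=dh+x\,d\beta.\tag6$$

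Let $\Theta$ be the left side minus the right side. Then $\Theta(\partial_s)=2h-h'-x\beta'=0$. Its Lie derivative along the flow is therefore

$$\iota_{\partial_s}d\Theta=(h-\mathcal N)\,d\alpha-2\,d\mathcal N-x'd\beta+\beta'dx=-\Theta.$$

Thus $\Theta(\partial_{b_0})$, taken at fixed $\alpha$, is proportional to $e^{-s}$. It tends to zero at the center, so it vanishes identically. This proves (6).

## III. Particular limits

### A. Reduced variables and uniform bounds

Let $D=b\,dw/db$. Bessel's equation gives $D=w^2-4w-b^2$, and hence

$$b\,\frac{dD}{db}=2(w-1)D-2w(w-4).\tag7$$

As $b$ increases, the line $D=0$ can only be crossed downwards. The lines $D=w$ and $D=2(w-4)$ can only be crossed upwards. Moreover $D=w-5/2+o(1)$ as $b\to\infty$. With $\epsilon=1/w$ and $\kappa=D/w$, it follows that

$$0<\kappa<\min\{1,\,2(1-4\epsilon)\},\qquad \kappa\epsilon\le\tfrac18.$$

By the asymptotic expansion of the Bessel functions, $\kappa$ is a smooth function of $\epsilon\in[0,1/4)$, with $\kappa(0)=1$.

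Put

$$X=\frac x{1-2x},\quad Y=\frac y{1-2x},\quad V=wX,\quad U=w^2Y,\quad \Gamma=V+\epsilon U,\quad \Xi=\frac{\mathcal N}h.$$

Then (1) becomes

$$\begin{aligned}
V'&=(1+2\epsilon V)[(1-\epsilon)U-V]+\kappa\epsilon\Gamma V,\\
U'&=U[2-(1+2\epsilon)V+\epsilon(1-2\epsilon)U+2\kappa\epsilon\Gamma],\\
\Xi'&=1-(3-V)\Xi,\qquad w'=\kappa\Gamma.
\end{aligned}\tag8$$

We also have

$$h'=(2-V)h,\qquad h=\epsilon U\sqrt{\frac{1-4\epsilon-\kappa\epsilon}{1+2\epsilon V}}.\tag9$$

The regular solutions are the unstable manifolds of the rest points $U=V=0$, $\Xi=1/3$, $b=b_0$. They depend analytically on $b_0$.

The energy density of a regular solution decreases outwards. This gives $(w-1)y\le3x$, so $U\le4V$. Together with $\kappa\epsilon\le1/8$, Eqs. (8) then give

$$(U+V)'\le3U-V+\left(-\tfrac34+\tfrac{41}8\epsilon-10\epsilon^2\right)UV\le3U-V-\tfrac1{11}UV.$$

The right side is negative when $U+V\ge165$, because then $V\ge33$. All regular solutions are therefore global, with $U$ and $V$ uniformly bounded.

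Moreover $b\to\infty$. Otherwise $\Gamma$ would be integrable, so $(U,V)$ would tend to $0$. This is impossible, since $U'/U\to2$ there.

The function $\mathcal N$ is a weighted average of earlier values of $h$, and $h\le Cb$. The rest-mass density is less than the energy density, so also $\mathcal N\le Cx\le C/w\le C/b$. Hence

$$0<\mathcal N(\tau,t)\le Ce^{-|t|}.\tag{10}$$

Finally, $\mathcal N\to0$ as $t-\tau\to0$, uniformly for bounded $t$.

### B. Ultrarelativistic gas

For $w\equiv4$, the pair $Z=(X,Y)$ obeys

$$X'=(1+2X)(3Y-X),\qquad Y'=Y(2-6X+2Y).$$

The regular orbit $Z_{\rm rad}$ is bounded, by the argument above. After multiplication by $Y^{-1}(1+2X)^{-4/3}$, the vector field has negative divergence, so there is no cycle. The origin is a saddle whose stable manifold lies in $Y=0$. By the Poincaré–Bendixson theorem, $Z_{\rm rad}$ tends to $Z_*=(3/8,1/8)$, where $V=3/2$.

With $t=\ln b$ as the independent variable, the linearization at $Z_*$ is

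$$L_0=\frac12\begin{pmatrix}-7&21\\-3&1\end{pmatrix}.$$

Its eigenvalues are $-\gamma$ and $-\bar\gamma$, and its flow rotates clockwise.

For the actual gas, $w-4=O(e^{2t})$ as $t\to-\infty$, and the same holds for its $t$-derivatives. Put $\sigma=t-\tau$. Smooth dependence on the coefficients gives, for $\sigma$ in compact subsets of $(0,\infty)$,

$$Z=Z_{\rm rad}(\sigma)+O(e^{2\tau}),\qquad \mathcal N=e^\tau[\mathcal N_{\rm rad}(\sigma)+O(e^{2\tau})],\tag{11}$$

together with derivatives. Here $\mathcal N_{\rm rad}>0$.

### C. Nonrelativistic gas

At $\epsilon=0$, Eqs. (8) reduce to the Emden system $V'=U-V$, $U'=U(2-V)$. The multiplier $1/U$ excludes cycles. Every bounded orbit with $U>0$ therefore tends to $(2,2)$. The point $\mathbf W_*=(2,2,1)$ is a hyperbolic sink for $\mathbf W=(V,U,\Xi)$.

Consider a solution of the full system with $U>0$, bounded $(V,U)$, and $\epsilon\to0$. The limit set of $(V,U)$ is compact and invariant under the Emden flow. It cannot lie in $U=0$, since it would then be the origin, where $U'/U\to2$. It therefore contains the sink, and so $(V,U)\to(2,2)$. The linear equation for $\Xi$ then gives $\mathbf W\to\mathbf W_*$.

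## IV. The singular solution

### A. Its compactness

Write the equations for $Z$ as $dZ/dt=F(Z,w)$. For sufficiently negative $t$, the equation

$$Z-Z_*=\int_{-\infty}^te^{L_0(t-t')}\,[F(Z,w)-L_0(Z-Z_*)]\,dt'$$

is a contraction. It defines the unique solution $Z_S$ that tends to $Z_*$ as $t\to-\infty$. We have $Z_S-Z_*=O(e^{2t})$, together with derivatives. This solution has infinite central temperature. Its compactness is

$$\mathcal N_S=\int_{-\infty}^se^{s'-s}h\,ds'.$$

**Lemma 1.** The singular solution exists for all $t$, with $U$ and $V$ bounded. Along it, $V-2$ vanishes exactly once, and $V'>0$ there.

The proof is in Appendix B.

Bound (10) holds for $\mathcal N_S$ for the same reasons as before. By (1) and (9),

$$(e^s\mathcal N_S')'=e^sh\,(2-V).$$

So $e^s\mathcal N_S'$ first increases from zero and afterwards has negative derivative. It must change sign, because $\mathcal N_S\to0$. Consequently, *$\mathcal N_S$ has exactly one critical point $t_\infty$, and it is a nondegenerate maximum.* We define

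$$\nu_\infty=\mathcal N_S(t_\infty).$$

### B. Approach of the regular solutions

The difference $\zeta=Z-Z_S$ obeys

$$\frac{d\zeta}{dt}=L(t)\zeta+Q(t,\zeta),\qquad L=L_0+O(e^{2t}),\qquad Q=O(|\zeta|^2).$$

The $t$-derivatives of $Q$ carry an extra factor $e^{2t}$. The matrix $e^{3t/2}e^{L_0t}$ and its inverse are bounded, and $L-L_0$ is integrable at $-\infty$. Hence the linear equation has a fundamental matrix $\Phi(t)=S(t)e^{L_0t}$ with $S=I+O(e^{2t})$, together with derivatives. In particular $\det\Phi>0$.

Fix $t_1$, and write $\zeta=S(\tau+\sigma)e^{L_0\sigma}\chi$ for $t\le t_1$. Then

$$\partial_\sigma\chi=e^{-L_0\sigma}S^{-1}Q(\tau+\sigma,Se^{L_0\sigma}\chi)=O(e^{-3\sigma/2}|\chi|^2).$$

For bounded $\chi$, the $\chi$-derivatives of the right side are $O(e^{-3\sigma/2})$. Its $\tau$-derivatives are $O(e^{-3\sigma/2}e^{2t})$, and their integrals over $\sigma\le t_1-\tau$ are $O(e^{3\tau/2})$.

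Choose $\sigma_1$ so that $Z_{\rm rad}(\sigma_1)$ is close to $Z_*$. By (11), $\zeta(\sigma_1)$ is then small for all sufficiently negative $\tau$. The equation keeps $|\chi|$ within a factor $2$ of its value at $\sigma_1$. In particular, $\zeta$ stays small for $\sigma\ge\sigma_1$ and $t\le t_1$.

For pure radiation, the same argument gives $\chi_{\rm rad}(\sigma)=\chi_\infty+O(e^{-3\sigma/2})$ with $\chi_\infty\ne0$. Gronwall's inequality shows that $\chi-\chi_{\rm rad}$, $\partial_\tau\chi$ and $\partial_\tau^2\chi$ are $O(e^{3\tau/2})$. The $\sigma$-derivatives of $\chi$ are $O(e^{-3\sigma/2})$, by the equation. Therefore

$$Z(\tau,t)=Z_S(t)+\Phi(t)e^{-L_0\tau}\chi_\infty+O(e^{3\tau}).\tag{12}$$

This holds with two derivatives in $(\tau,t)$, uniformly on compact $t$-intervals.

The equation $\mathcal N'=h-\mathcal N$ is contracting, and by (10) data at very negative $t$ are negligible. Hence $\mathcal N(\tau,t)\to\mathcal N_S(t)$ as $\tau\to-\infty$. At fixed $t$, identity (6) reads

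$$2\,\partial_\tau\mathcal N=(h-\mathcal N)\,\partial_\tau\ln y+\beta g\,\partial_\tau x.\tag{13}$$

We insert (12) and integrate from $\tau=-\infty$, using $\mathcal N'=h-\mathcal N$ for the $t$-derivatives. The result is

$$\mathcal N(\tau,t)=\mathcal N_S(t)+\mathrm{Re}\,[a(t)e^{\gamma\tau}]+O(e^{3\tau}),\tag{14}$$

again with two derivatives.

*The amplitude $a(t)$ never vanishes.* Indeed, the linear form in (13) is nonzero because $\beta g>0$, and the leading perturbation in (12) sweeps through every direction.

## V. General case

### A. The critical values

We need one more fact, proved in Appendix A.

**Lemma 2.** There is $c_0>0$ such that $\mathcal N\ge c_0$ at every critical point of $\mathcal N$.

Fix a small $c\in(0,c_0)$. By (10), the region $\mathcal N\ge c$ has bounded $t$. Choose $\tau_*$ sufficiently negative. The part of the region with $\tau\ge\tau_*$ is compact in $\Sigma$.

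For $\tau\le\tau_*$, Sec. IV A and (14) show that $t\mapsto\mathcal N(\tau,t)$ has a single critical point in this region. It is a nondegenerate maximum, at $t=t_\infty+O(e^{3\tau/2})$. We call the curve of these maxima the *ridge*. Its height is

$$\mu(\tau)=\nu_\infty+\mathrm{Re}\,[a(t_\infty)e^{\gamma\tau}]+O(e^{3\tau}).\tag{15}$$

This expansion can be differentiated twice, because $\mu_\tau=\mathcal N_\tau$ and $\mu_{\tau\tau}=\mathcal N_{\tau\tau}-\mathcal N_{\tau t}^2/\mathcal N_{tt}$.

The critical points of $\mu$ are thus nondegenerate and lie at $\tau_j={\rm const}-2\pi j/\sqrt{47}+O(q^j)$. They are alternately maxima above $\nu_\infty$ and minima below it. For $\mathcal N$ they are maxima and saddles, with the values (3).

By Lemma 2, all other critical points lie in a compact subset of $\Sigma$. A real analytic function has only finitely many critical values on a compact set [16]. This proves (b).

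### B. The case $\nu<\nu_\infty$

Let $\nu$ be generic, and take $c<\nu$. The equation $\mathcal N_S(t)=\nu$ has exactly two roots $t_-<t_+$, both simple. By (14), outside a compact set $\mathcal C_\nu$ consists of two arcs on which $\tau\to-\infty$ and $t\to t_\pm$. A closed one-dimensional submanifold with exactly two ends consists of one open curve and finitely many loops.

Let $\delta x$ and $\delta\ln y$ be the leading perturbations in (12) at $t=t_\pm$. By (13), the displacement along the orbit that restores $\mathcal N=\nu$ is

$$\delta s=-\frac12\,\delta\ln y-\frac{\beta g}{2(h-\nu)}\,\delta x.$$

The resulting changes at the wall are

$$\Delta x=\delta x+x'\delta s,\qquad \Delta\beta=\frac{\beta\,\delta x}{1-2x}+\beta'\delta s.$$

Since $\beta'-\beta x'/(1-2x)=\beta g$, the map $(\delta x,\delta\ln y)\mapsto(\Delta x,\Delta\beta)$ has determinant $-\beta g/2$. The map (2) reverses orientation once more. The clockwise spiral (12) therefore becomes the nondegenerate clockwise spiral (4), at both ends.

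The limit points are distinct because $\beta$ increases along the singular solution. The hot spiral corresponds to $t_-$ and the cold spiral to $t_+$.

### C. The limit $\nu\to0$

Join the ridge to a compact connected subset of $\Sigma$ that contains all the other critical points. This gives an unbounded connected set $K$, on which $\mathcal N$ has a positive lower bound $\nu_0<\nu_\infty$. No $\nu<\nu_0$ is a critical value.

A loop at such a level would be disjoint from $K$. Since $K$ is connected and unbounded, it would lie outside the loop. But the disc bounded by the loop contains an interior extremum of $\mathcal N$, and that point belongs to $K$. This contradiction completes the proof of (c).

### D. The case $\nu>\nu_\infty$

By (15), the set $\{\mathcal N\ge\nu\}$ is now compact. A generic level set therefore consists of finitely many loops.

On any loop, (6) gives

$$\oint x\,d\beta=\nu\oint d\alpha-\oint dh=0.$$

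A simple closed curve encloses a nonzero area, so the caloric curve of the loop must intersect itself. This proves (d).

By (3), $\sup\mathcal N>\nu_\infty$. The supremum is therefore attained, and we call it $\nu_{\max}$. As $\Sigma$ is connected and $\inf\mathcal N=0$, the range of $\mathcal N$ is $(0,\nu_{\max}]$.

Along each regular solution, $\beta$ increases from $b_0$ to $\infty$. The equilibria with a given $\beta$ thus form a connected curve, parametrized by $b_0\in(0,\beta)$. On this curve $\mathcal N\to0$ as $b_0\to\beta$. The intermediate value theorem completes the proof of (a).

### E. The limit $\nu\to\nu_\infty$

Take $\tau_*$ to be a minimum of $\mu$. For $\nu$ close to $\nu_\infty$, the set $\mathcal C_\nu$ does not meet the line $\tau=\tau_*$.

The part of $\mathcal C_\nu$ with $\tau>\tau_*$ is compact. That region has only finitely many critical values above $c$. The number of components of this part is therefore constant for $\nu$ just below $\nu_\infty$, and also for $\nu$ just above it.

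For $\tau<\tau_*$, each vertical section of $\{\mathcal N>\nu\}$ is an interval if $\mu(\tau)>\nu$, and is empty otherwise. Each bounded component of $\{\mu>\nu\}$ thus gives one loop. An unbounded component gives the open curve.

When $\nu$ rises through a minimum of $\mu$, a bounded interval splits off from the unbounded one. When $\nu$ rises through a maximum, a bounded interval shrinks to a point.

Up to $O(1)$, the number of loops is therefore the number of indices $j$ of one parity with $Aq^j>|\nu-\nu_\infty|$. Since $2\ln(1/q)=6\pi/\sqrt{47}$, this gives (5) and proves (e). ∎

## VI. Conclusion

We compare the theorem with the numerical picture of [11,12].

(i) The double spiral, the existence of a maximum compactness, and the nesting of the allowed temperature ranges are now proved. The self-crossing of the loop seen in [12] is forced by (6).

(ii) The sequence of transitions is infinite. A complete double spiral survives up to $\nu_\infty$, shedding infinitely many loops on the way. Infinitely many loops then disappear one by one above $\nu_\infty$.

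(iii) At high central density the oscillations are damped forever, by (14). The revival of oscillations and the maximum density contrast reported in [12] do not occur for the exact equations.

(iv) At every generic $\nu<\nu_\infty$, both spirals ultimately contract by the factor $q$ per half-turn. For the cold spiral this differs from the Newtonian factor $e^{-\pi/\sqrt7}=0.305\ldots$, so the limits $\nu\to0$ and $b_0\to0$ do not commute.

(v) It is natural to regard the three thresholds of [12] as approximations to the first terms of the cascade. They give $(\nu_S-\nu_S')/(\nu_{\max}-\nu_S')\approx0.28$, close to $q$. Extrapolation then suggests $\nu_\infty\approx0.139$. This identification and this number are not part of the theorem.

We have not determined the finite set in (b) or the numerical values of the constants, and we have not studied stability.

## Appendix A: Critical points at small compactness

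We prove Lemma 2. Suppose that $\mathcal N\to0$ along a sequence of critical points. At each of them $\mathcal N'=0$, so $\Xi=1$. After passing to a subsequence, one of four cases occurs.

**1. $t$ converges.** Since $\mathcal N>0$ and $\mathcal N_S>0$, we must have $t-\tau\to0$. Then $\Xi\to1/3$, a contradiction.

**2. $t\to-\infty$.** As in case 1, $\sigma$ stays away from zero. If $\sigma$ is bounded, (11) gives $\partial_\tau\ln\mathcal N\to1$ at fixed $\sigma$, so the points are not critical.

Suppose that $\sigma\to\infty$. By Sec. IV B, $V\le7/4$ on the whole segment of the solution beyond some fixed $\sigma_1$. There $\Xi'\le1-\frac54\Xi$. By (11), $\Xi(\sigma_1)$ is bounded. The length of the segment in $s$ tends to infinity, because $g$ is bounded. Hence $\Xi<1$ at its end, a contradiction.

For the remaining cases, write (8) as

$$\mathbf W'=\mathbf f(\mathbf W,\epsilon),\qquad \epsilon'=-\kappa\Gamma\epsilon^2.$$

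Choose a small ball $\mathcal O$ around $\mathbf W_*$, in a norm adapted to the sink. For small $\epsilon$, this ball is forward invariant and the linearized flow of $\mathbf f$ contracts uniformly in it. Inside it, $w'\simeq2$.

**3. $t\to+\infty$ with $\tau$ bounded above.** Take the data of the solutions at a fixed large $b$. Together with the singular solution, they lie in a compact family. Every member of the family tends to $\mathbf W_*$, by Sec. III C. All members are therefore inside $\mathcal O$, with small $\epsilon$, after a common time.

Linearization of (8) gives the quasistatic displacement $\epsilon(2,0,2)$. The remainder $\widetilde{\mathbf W}=\mathbf W-\mathbf W_*-\epsilon(2,0,2)$ obeys

$$|\widetilde{\mathbf W}|'\le-c_1|\widetilde{\mathbf W}|+C\epsilon^2,\qquad c_1>0.$$

Hence $\Xi=1+2\epsilon+O(\epsilon^2)>1$ for large $t$, uniformly over the family. This is a contradiction.

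**4. $\tau\to+\infty$.** Put $w_0=w(b_0)$ and $\epsilon_0=1/w_0$. Fix the origin of $s$ by requiring $Ue^{-2s}\to1$ at the center. For $s$ bounded above, the regular solution depends smoothly on $\epsilon_0$, including at $\epsilon_0=0$. Let $\delta=\partial/\partial w_0$ at fixed $s$. In this range,

$$\delta\mathbf W=O(\epsilon^2),\qquad \delta w=1+O(\epsilon_0^2).$$

Choose the range so that the Emden solution has entered $\mathcal O$ at its end. Beyond it,

$$|\delta\mathbf W|'\le-c_1|\delta\mathbf W|+C\epsilon^2|\delta w|,\qquad |\delta w'|\le C\left(|\delta\mathbf W|+\epsilon^2|\delta w|\right).$$

As long as $|\delta w|\le2$, the first inequality gives $\delta\mathbf W=O(\epsilon^2)$. Since $\int\epsilon^2ds=O(\epsilon_0)$, the second gives $\delta w=1+O(\epsilon_0)$. Both estimates therefore hold for all $s$.

At a point with $\Xi=1$, the variable $U$ is bounded away from zero. Using $\mathcal N=\Xi h$ and (9), we obtain

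$$\delta\ln\mathcal N=-\epsilon\,[1+O(\epsilon_0)]\ne0.$$

The point is not critical, and Lemma 2 follows. ∎

## Appendix B: Enclosure of the singular solution

We prove Lemma 1 by trapping the singular solution in an explicit tube.

### 1. The polynomials

Put $\lambda=4\epsilon\in(0,1)$, $z=2\lambda-1$ and $\theta=\lambda\,d/d\lambda$. The table gives coefficients on the Chebyshev polynomials $T_n(z)$, in units of $10^{-4}$.

The first three rows *define* polynomials $\bar\kappa$, $\hat V$ and $\hat U$ exactly. We set $\bar V=2+\lambda\hat V$, $\bar U=2+\lambda\hat U$ and $\bar\Gamma=\bar V+\epsilon\bar U$.

The other rows are polynomials defined below. They follow from the first three by the rules

$$2T_mT_n=T_{m+n}+T_{|m-n|},\qquad \theta T_n=n(T_0+2T_1+\dots+2T_{n-1}+T_n).$$

Each entry is correct to one unit of its last digit. In each row, the absolute values of the coefficients with $n>10$ sum to less than $2$. We use $|T_n|\le1$ throughout.

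| $n$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $\bar\kappa$ | 5630 | −4880 | −589 | −103 | −32 | −13 | −6 | −3 | −2 | 0 | 0 |
| $\hat V$ | 479 | −5080 | −606 | 37 | 164 | 69 | −40 | −31 | 0 | 0 | 0 |
| $\hat U$ | 999 | 536 | −1061 | −635 | 46 | 131 | 54 | −49 | 0 | 0 | 0 |
| $H[\bar\kappa]$ | −3.3 | −2.5 | 3.5 | −2.6 | 1.5 | −1.1 | 0.0 | 1.7 | −0.4 | 8.0 | 2.5 |
| $\bar\Gamma$ | 21580 | 155 | −1637 | −205 | 66 | 73 | 0 | −25 | −10 | −1 | 0 |
| $n_1$ | 13572 | −10795 | −4327 | 548 | 591 | −214 | −555 | −328 | −70 | 0 | 0 |
| $n_2$ | 39096 | −3841 | −5348 | −2555 | 507 | 854 | 30 | −295 | −123 | 0 | 0 |
| $E_1$ | −0.3 | 1.0 | −1.3 | 1.2 | 0.4 | −4.4 | 12.4 | −22.3 | 34.5 | 19.0 | 1.4 |
| $E_2$ | 0.4 | 1.8 | −0.8 | 1.8 | 0.1 | −2.2 | 0.4 | −5.4 | 12.4 | 22.6 | 1.5 |
| $P_1$ | 5885 | 2320 | 315 | −99 | 48 | 32 | 1 | −8 | −10 | −7 | −2 |
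| $P_2$ | 5396 | 134 | 787 | 73 | 69 | 56 | 1 | −15 | −6 | −3 | −2 |
| $P_3$ | −472 | −1438 | −1014 | 141 | 159 | 22 | −31 | −18 | 2 | 4 | 2 |
| $B$ | 2008 | 1540 | 708 | 1012 | −211 | −45 | 7 | 12 | 18 | 10 | 0 |

### 2. The equation of state

Equation (7) is equivalent to $H[\kappa]=0$, where

$$H[\kappa]=(8-2\lambda)\kappa-8(1-\lambda)-\lambda\kappa^2+\lambda^2\kappa\,\kappa_\lambda.$$

The table gives $|H[\bar\kappa]|<0.0031$. For a constant $d$,

$$H[\bar\kappa+d]=H[\bar\kappa]+d\,(8-2\lambda-2\lambda\bar\kappa+\lambda^2\bar\kappa_\lambda)-\lambda d^2.$$

We have $\bar\kappa=0.0002$ at $\lambda=1$. The bound $|dT_n/dz|\le n^2$ gives $|\bar\kappa_\lambda|\le1.9$. The bracket is therefore at least $8-5.801\lambda+1.9\lambda^2>4$. Hence

$$H[\bar\kappa-10^{-3}]<0<H[\bar\kappa+10^{-3}].$$

At $\lambda=0$ we have $\kappa=\bar\kappa=1$. Since $\kappa>0$, a first contact with $\bar\kappa+10^{-3}$ would give $0=H[\kappa]\ge H[\bar\kappa+10^{-3}]$, which is false. A first contact with $\bar\kappa-10^{-3}$ is excluded in the same way. Thus

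$$|\kappa-\bar\kappa|<10^{-3}.\tag{B1}$$

### 3. The invariant tube

Let $\xi=(v,u)=(V-\bar V,\,U-\bar U)$, $n_1=\bar V+\theta\bar V$ and $n_2=2\bar U+\theta\bar U$. Since $\lambda'=-\kappa\epsilon\Gamma\lambda$, Eqs. (8) give

$$\xi'=f+(\kappa-\bar\kappa)\,\epsilon\Gamma\,(n_1+v,\;n_2+2u),$$

where

$$\begin{aligned}
f_1&=(1+2\epsilon V)[(1-\epsilon)U-V]+\bar\kappa\epsilon\Gamma(V+\theta\bar V),\\
f_2&=U[2-(1+2\epsilon)V+\epsilon(1-2\epsilon)U]+\bar\kappa\epsilon\Gamma(2U+\theta\bar U).
\end{aligned}$$

These are quadratic in $(V,U)$. Expanding about $(\bar V,\bar U)$ gives $f=\lambda E+J\xi+f^{(2)}(\xi)$, which defines $E=(E_1,E_2)$ and the matrix $J$.

We use the norm

$$\|\xi\|^2=\xi_1^2+\xi_2^2,\qquad \xi_1=v-0.3u,\qquad \xi_2=\tfrac23u.$$

It satisfies $|v|\le1.1\|\xi\|$, $|u|\le1.5\|\xi\|$, $|uv|\le1.17\|\xi\|^2$ and $\|\xi\|\le|v|+0.731|u|$. Assume that $\|\xi\|\le0.035$. We estimate the four contributions to $\xi'$.

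*Residual.* Summing the norms of the Chebyshev coefficients gives $\|E\|\le0.014$. Multiplying first by $\lambda=(T_0+T_1)/2$ and then summing gives $\|\lambda E\|\le0.005$.

*Linear part.* In the associated scalar product,

$$\langle\xi,J\xi\rangle=-P_1\xi_1^2-P_2\xi_2^2+2P_3\xi_1\xi_2,$$

where

$$P_1=0.3J_{21}-J_{11},\qquad P_2=-0.3J_{21}-J_{22},$$

$$P_3=\tfrac34J_{12}+\tfrac9{40}(J_{11}-J_{22})+\tfrac{319}{1200}J_{21}.$$

Consider the four polynomials

$$P_1-P_3,\qquad P_2-P_3,\qquad P_1+\tfrac54P_3,\qquad P_2+\tfrac45P_3.$$

For each, minimize the terms with $n\le2$ exactly and subtract the absolute values of the other coefficients. Including rounding errors, the resulting lower bounds exceed $0.324$, $0.36$, $0.33$ and $0.34$.

If $P_3\ge0$, use $2|\xi_1\xi_2|\le\xi_1^2+\xi_2^2$. If $P_3<0$, use $2|\xi_1\xi_2|\le\frac54\xi_1^2+\frac45\xi_2^2$. In both cases $\langle\xi,J\xi\rangle\le-0.32\|\xi\|^2$.

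*Quadratic part.* Since $\epsilon\le1/4$ and $-0.001\le\bar\kappa\le1.001$,

$$|f_1^{(2)}|\le0.51v^2+0.44|uv|,\qquad |f_2^{(2)}|\le1.51|uv|+0.26u^2.$$

Hence $\|f^{(2)}\|\le3\|\xi\|^2$.

*Error in $\kappa$.* The table gives $1.88<\Gamma<2.43$, $|n_1-0.3n_2|\le1.73$ and $|n_2|\le5.27$. Thus $\|(n_1+v,n_2+2u)\|\le4$. By (B1), this contribution is at most $0.00243\lambda$.

Altogether,

$$\|\xi\|'\le-0.32\|\xi\|+3\|\xi\|^2+\min\{0.005,\,0.014\lambda\}+0.00243\lambda.$$

Put $\varrho=\min\{0.035,\lambda/4\}$. We check the two parts of the boundary $\|\xi\|=\varrho$.

- Where $\|\xi\|=0.035$, the right side is at most $-0.0112+0.003675+0.00743<0$.
- Where $\|\xi\|=\lambda/4\le0.035$, it is less than $-0.037\lambda$, whereas $(\lambda/4)'>-0.022\lambda$.

The tube $\|\xi\|<\varrho$ is therefore forward invariant. As $s\to-\infty$, the singular solution has $\lambda\to1$ and $(V,U)\to(3/2,2)$, so $\xi\to(0.0008,-0.0021)$. It starts inside the tube and remains there. It is thus global and bounded, with $\lambda\to0$.

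### 4. The crossing of $V=2$

From the table,

$$|\hat V-(0.1085-0.508z-0.1212z^2)|\le0.0341.$$

*For $z\ge0.4$,* this gives $\bar V-2<-0.05$. Since $|v|\le0.0385$, we have $V<2$.

*For $z\le-0.1$,* it gives $\bar V-2\ge\lambda(0.0744-0.508z-0.1212z^2)$. The right side is concave in $\lambda$ and vanishes at $\lambda=0$. It exceeds $0.05$ at $\lambda=0.14$ and at $\lambda=0.45$. It therefore exceeds $1.1\varrho$, and $V>2$.

*For $-0.1\le z\le0.4$,* consider a point where $V=2$. By (8), $V'=\Pi(U,\kappa)$ there, with

$$\Pi(U,\kappa)=(1+\lambda)\left[\left(1-\tfrac\lambda4\right)U-2\right]+\kappa\lambda\left(1+\tfrac18\lambda U\right).$$

Define $B=\Pi(\bar U,\bar\kappa)-3z(\bar V-2)$. Since $v=2-\bar V$ at such a point, (B1) gives

$$V'\ge B-3zv+\Pi_Uu-0.001,$$

where $\Pi_U$ is evaluated at $\bar\kappa$ and satisfies $1.28\le\Pi_U\le1.374+z/4$. By the Cauchy–Schwarz inequality in $(\xi_1,\xi_2)$,

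$$|-3zv+\Pi_Uu|\le\sqrt{9z^2+(2.061-0.975z)^2}\;\|\xi\|\le2.2\times0.035=0.077.$$

The last row of the table gives, on the same interval,

$$B\ge0.0984-0.1496z+0.3104z^2+0.4048z^3-0.1688z^4>0.08.$$

Therefore $V'>0.002$ whenever $V=2$. The solution starts with $V<2$ and ends with $V>2$, so it crosses $V=2$ exactly once, with $V'>0$. This proves Lemma 1. ∎
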